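\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Gras}{\mathrm{Gras}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
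\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Involutions and semigroup completions]{Involutions of associative
geometries: modularity, the Hilbert Lagrangian, and semigroup completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertram and Kinyon proved that orthocomplementation is an involution of the
associative geometry of a finite dimensional space over a skew-field, and
conjectured the same for Hilbert spaces. We show that it is an involution for
an arbitrary module as soon as it has order two. The conjecture is false, and
we determine exactly the homotopes whose Hilbert Lagrangian is a semitorsor.
For all others, no associative law on the Lagrangian even contains the natural
product. Finally, we construct a functorial semigroup completion for the
classical groups over any involutive ring.
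\end{abstract}

\maketitle

\section*{Introduction: The semigroup completion revisited}

The Grassmannian $\Gras(W)$ of a module $W$ carries the product map
\begin{equation}\label{Gamma}
\Gamma(x,a,y,b,z)=\{\xi+\eta+\zeta \mid \xi\in x,\ \eta\in y,\ \zeta\in z,\
\xi+\eta\in a,\ \eta+\zeta\in b\}
\end{equation}
of Bertram and Kinyon \cite{BK1}. For fixed $a,b$, the ternary product
$(xyz):=\Gamma(x,a,y,b,z)$ is a \emph{semitorsor} law, that is,
\begin{equation}\label{para}
(xy(zuv))=(x(uzy)v)=((xyz)uv).
\end{equation}
An \emph{involution} is a bijection $\tau$ of order two such that
\begin{equation}\label{inv}
\tau\,\Gamma(x,a,y,b,z)=\Gamma(\tau z,\tau a,\tau y,\tau b,\tau x)
\end{equation}
for all five arguments. Since $\Gamma(x,a,y,b,z)=\Gamma(z,b,y,a,x)$, its fixed
point set $\cY$ is then a semitorsor for each pair $(a,\tau a)$. The elements
of $\cY$ complementary to $a$ form a torsor $\cG(\tau;a)$. The classical
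groups and their contractions, called homotopes, arise in this way.

Theorem 5.6 of \cite{BK2} says that orthocomplementation with respect to a
non-degenerate Hermitian or skew-Hermitian form is an involution when $W$ is
finite dimensional over a skew-field. Thus the Lagrangian variety completes a
classical group and all its homotopes to semigroups. At the end of Chapter~5,
the authors conjecture the same for Hilbert spaces. We answer three questions:
\begin{enumerate}
\item For which modules is orthocomplementation an involution?
\item Which classical groups and homotopes are completed by the Hilbert
Lagrangian?
\item Is there a completion that needs no hypothesis on the ring?
\end{enumerate}

\subsection{Involutions and modularity}
The obvious necessary condition is sufficient: over any ring,
orthocomplementation is an involution of $\Gras(W)$ if and only if
$x^{\perp\perp}=x$ for all $x$. The reason is that both the meet and the join
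of $\Gamma(x,a,y,b,z)$ with $a$ are lattice polynomials, so that the modular
law can replace a count of dimensions. For $W=\bB^n$, $n\ge2$, the condition
holds exactly when $\bB$ is an injective cogenerator. The argument also applies
to lattices of closed subspaces. For the projections of a von Neumann algebra,
we obtain an involution exactly when the algebra is finite.

\subsection{The Hilbert Lagrangian}
Let $\beta$ be a bounded regular form on a Hilbert space, and let $a$ be a
closed subspace such that $\cG(\tau;a)$ contains a point $o$. Call $a$
\emph{essentially definite} if $|\beta(v,v)|\ge c\|v\|^2$, for some $c>0$, on a
closed subspace of finite codimension in $a$. Our main result
(Theorem~\ref{main}) is the following alternative.
\begin{itemize}
\item If $a$ is essentially definite, then $\cY$ is a semitorsor.
\item Otherwise there is no associative law $*$ on $\cY$ with
$x*z\supset(xoz)$.
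\end{itemize}
So the conjecture fails, and it cannot be repaired by taking closures or by
choosing Lagrangian extensions of the product. For the classical groups
themselves we prove more (Theorem~\ref{swindle}): in the second case no
semigroup law on $\cY$ extends the left and right actions of the group.

\medskip\noindent
\begin{tabular}{ll}
group of an infinite dimensional space & semigroup law on $\cY$\\ \hline
$\OO(p,q)$, $\UU(p,q)$, $\Sp(p,q)$, $\min(p,q)<\infty$ & given by $\Gamma$\\
$\OO(p,q)$, $\UU(p,q)$, $\Sp(p,q)$, $p$ and $q$ infinite & none\\
$\Sp(\infty,\R)$, $\Sp(\infty,\C)$, $\OO(\infty,\C)$, $\OO^*(2\infty)$ & none
\end{tabular}

\subsection{A completion over every involutive ring}
The completion is recovered by enlarging the geometry. To each involutive ring
we attach, functorially, a geometry with an involution satisfying \eqref{inv}.
It has the same torsors $\cG(\tau;a)$ as the complemented Grassmannian, and for
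matrices over a skew-field it is the geometry of \cite{BK2}.

\subsection{Contents}
Chapter 1 relates $\Gamma$ to the lattice operations. In Chapter~2 we prove
the criterion for involutions (Theorem~\ref{criterion}) and apply it to rings
and to von Neumann algebras. Chapter~3 treats the Hilbert Lagrangian, and
Chapter~4 the general completion (Theorem~\ref{hull}). Chapter~5 says what is
left open.

\subsection{Related work}
Semigroups of Lagrangian relations are studied at length by Neretin
\cite{Ner96}. Cimasoni and Turaev \cite{CT05} compose such relations over
commutative integral domains, using that closure commutes with intersection
there. This property is the hypothesis of Theorem~\ref{criterion}. Weinstein
\cite{We15} points out that duality of linear relations over a ring depends on
the extension of functionals.

It is known that a composite of Lagrangian relations between Hilbert spaces
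need not be Lagrangian, and may even be zero; see Ludewig
\cite[Section~2.4]{Lu24}. The bare failure of the conjecture can be read off
from such examples, or from von Neumann's self-adjoint operators whose domains
meet only in $0$. Sufficient conditions of closed range type are given in
\cite{DHMS06,LR19,Lu24}. Theorem~\ref{fredholm} is a result of this kind, and
for non-degenerate $a$ the positive half of Theorem~\ref{main} belongs to the
theory of unitary relations in Pontryagin spaces (see \cite{BDH20}). Our
contribution in Chapter~3 is the exact boundary, for all homotopes, and the two
non-existence results. The second of these uses an Eilenberg swindle. The
duality in Chapter~4 is the elementary duality of Prest \cite{Pr88} and Herzog
\cite{He93}.

\begin{notation}
We write $\wedge$ for intersection, $\vee$ for the algebraic sum, and $x\top a$
if $W=x\oplus a$. The ring $\bB$ is unital, with involution $r\mapsto\bar r$.
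Forms on right $\bB$-modules are linear in the second variable and satisfy
$\beta(v,w)=\eps\overline{\beta(w,v)}$, where $\eps=\pm1$. A subspace is
\emph{isotropic} if $x\subset x^\perp$ and \emph{Lagrangian} if $x=x^\perp$.
From \cite[Chapter 2]{BK1} we use that \eqref{para} holds for all submodules of
any module.
\end{notation}

\section{The product map and the lattice}

In this chapter $x,a,y,b,z$ are subgroups of an abelian group $W$.

\subsection{Meets and joins}

\begin{lemma}\label{lattice}
For $\Gamma=\Gamma(x,a,y,b,z)$ we have
\begin{align}
\Gamma\wedge a&=a\wedge(x\vee(b\wedge(y\vee(z\wedge a)))),\label{meet}\\
\Gamma\vee a&=a\vee(z\wedge(b\vee(y\wedge(x\vee a)))).\label{join}
\end{align}
Moreover,
\begin{equation}\label{diag}
\begin{split}
\Gamma(x,a,y,b,y)&=(x\wedge(y\vee a))\vee(y\wedge b),\\
\Gamma(y,a,y,b,z)&=(y\wedge a)\vee(z\wedge(y\vee b)).
\end{split}
\end{equation}
\end{lemma}

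\begin{proof}
Let $\omega=\xi+\eta+\zeta$ be as in \eqref{Gamma}, so that
$\omega\equiv\zeta$ modulo $a$. The elements $\eta\in y$ for which a suitable
$\xi$ exists form $y\wedge(x\vee a)$. Hence the elements $\zeta$ that occur
form $z\wedge(b\vee(y\wedge(x\vee a)))$, which gives \eqref{join}.

If $\omega\in a$, then $\zeta\in z\wedge a$ and
$\eta+\zeta\in b\wedge(y\vee(z\wedge a))$, so $\omega$ lies in the right side
of \eqref{meet}. Conversely, an element of the right side has the form
$\omega=\xi+\eta+\zeta\in a$ with $\xi\in x$, $\eta\in y$,
$\zeta\in z\wedge a$ and $\eta+\zeta\in b$. Then $\xi+\eta=\omega-\zeta\in a$,
so $\omega\in\Gamma$.

If $z=y$, then $\eta+\zeta$ is an arbitrary element of $y\wedge b$, and the
only condition on $\xi$ is $\xi\in x\wedge(y\vee a)$. This proves the first
formula of \eqref{diag}, and the second is symmetric.
\end{proof}

Diagonal values such as \eqref{diag} appear in \cite[Theorem 2.4]{BK1}. They
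give $x\wedge y=\Gamma(x,0,y,0,y)$ and $x\vee y=\Gamma(x,W,y,W,y)$. We shall
combine \eqref{meet} and \eqref{join} with the following form of the modular
law:
\begin{equation}\label{modular}
u\subset v,\quad u\wedge a=v\wedge a,\quad u\vee a=v\vee a
\quad\Longrightarrow\quad u=v.
\end{equation}

\subsection{Exact pairs}
Let $\langle\ ,\ \rangle:V\times W\to C$ be a biadditive map of abelian groups,
and let $u^\perp\subset V$ be the annihilator of $u\subset W$. We always have
$(u\vee v)^\perp=u^\perp\wedge v^\perp$. Call the pair $(u,v)$ \emph{exact} if
$(u\wedge v)^\perp=u^\perp\vee v^\perp$.

\begin{proposition}\label{exact}
Let $\Gamma=\Gamma(x,a,y,b,z)$ and
$\Gamma'=\Gamma(z^\perp,a^\perp,y^\perp,b^\perp,x^\perp)$. Then
$\Gamma'\subset\Gamma^\perp$. Equality holds if the following five pairs are
exact:
\begin{gather*}
(z,a),\qquad (b,\ y\vee(z\wedge a)),\qquad
(a,\ x\vee(b\wedge(y\vee(z\wedge a)))),\\
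(y,\ x\vee a),\qquad (z,\ b\vee(y\wedge(x\vee a))).
\end{gather*}
\end{proposition}

\begin{proof}
For forms, the inclusion is \cite[Theorem 5.6(1)]{BK2}. In general it follows
from the identity
\begin{multline*}
\langle\xi'+\eta'+\zeta',\xi+\eta+\zeta\rangle=
\langle\xi',\xi\rangle-\langle\eta',\eta\rangle+\langle\zeta',\zeta\rangle\\
+\langle\xi'+\eta',\eta+\zeta\rangle+\langle\eta'+\zeta',\xi+\eta\rangle,
\end{multline*}
where every term on the right vanishes for elements of $\Gamma'$ and $\Gamma$.
Now apply Lemma~\ref{lattice} to both $\Gamma$ and $\Gamma'$. Exactness of the
last two pairs gives
\[
\Gamma^\perp\wedge a^\perp=(\Gamma\vee a)^\perp
=a^\perp\wedge(z^\perp\vee(b^\perp\wedge(y^\perp\vee(x^\perp\wedge a^\perp))))
=\Gamma'\wedge a^\perp .
\]
Exactness of the first three gives
\[
\Gamma^\perp\vee a^\perp\subset(\Gamma\wedge a)^\perp
=a^\perp\vee(x^\perp\wedge(b^\perp\vee(y^\perp\wedge(z^\perp\vee a^\perp))))
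=\Gamma'\vee a^\perp .
\]
By \eqref{modular}, $\Gamma'=\Gamma^\perp$.
\end{proof}

\section{Construction of involutions}

Let $\beta$ be a non-degenerate form on a right $\bB$-module $W$. Put
$\cl u=u^{\perp\perp}$, call $u$ \emph{closed} if $\cl u=u$, and write
$\overline\Gamma=\cl\circ\,\Gamma$.

\subsection{The criterion}

\begin{theorem}\label{criterion}
Let $\cS\subset\Gras(W)$ contain $0$ and $W$ and be stable under $\Gamma$ and
$\perp$. Assume that $\cl(u\wedge v)=\cl u\wedge\cl v$ for all $u,v\in\cS$, and
let $\cX$ be the set of closed elements of $\cS$. Then
$\cl:(\cS,\Gamma)\to(\cX,\overline\Gamma)$ is a surjective homomorphism, so
that $\overline\Gamma$ satisfies \eqref{para}, and $\perp$ is an involution of
$(\cX,\overline\Gamma)$.
\end{theorem}

\begin{proof}
By \eqref{diag}, $\cS$ is a sublattice of $\Gras(W)$. The set $\cX$ is a
lattice with meet $\wedge$ and join $u\sqcup v=\cl(u\vee v)$, and $\perp$ is an
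antiautomorphism of it. By assumption, $\cl:\cS\to\cX$ is a surjective lattice
homomorphism. Hence $\cX$ is modular.

Let $p$ and $q$ be the lattice polynomials on the right of \eqref{meet} and
\eqref{join}, evaluated in $\cX$. For $x,a,y,b,z\in\cS$ we obtain
\begin{align*}
\overline\Gamma(x,a,y,b,z)\wedge\cl a&=p(\cl x,\cl a,\cl y,\cl b,\cl z),\\
\overline\Gamma(x,a,y,b,z)\sqcup\cl a&=q(\cl x,\cl a,\cl y,\cl b,\cl z).
\end{align*}
The right sides do not change when the arguments are replaced by their
closures. By \eqref{modular} in $\cX$, the inclusion
$\overline\Gamma(x,\dots,z)\subset\overline\Gamma(\cl x,\dots,\cl z)$ is
therefore an equality. Thus $\cl$ is a homomorphism.

Now let the arguments lie in $\cX$. By Proposition~\ref{exact},
\[
\overline\Gamma(z^\perp,a^\perp,y^\perp,b^\perp,x^\perp)\subset
\overline\Gamma(x,a,y,b,z)^\perp .
\]
Both sides have the same meet with $a^\perp$, because
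$p(z^\perp,a^\perp,y^\perp,b^\perp,x^\perp)=q(x,a,y,b,z)^\perp$. Exchanging $p$
and $q$, we see that they have the same join with $a^\perp$. By \eqref{modular}
they are equal.
\end{proof}

\begin{corollary}\label{ordertwo}
Let $\cX\subset\Gras(W)$ contain $0$ and $W$ and be stable under $\Gamma$ and
$\perp$; for instance, $\cX=\Gras(W)$. Then $\perp$ is an involution of
$(\cX,\Gamma)$ if and only if $x^{\perp\perp}=x$ for all $x\in\cX$.
\end{corollary}

\begin{proof}
Necessity is part of the definition. For sufficiency take $\cS=\cX$.
\end{proof}

\subsection{Free modules}

\begin{corollary}\label{rings}
Let $W=\bB^n$, $n\ge2$, and let $\beta$ have an invertible Gram matrix.
\begin{enumerate}
\item Orthocomplementation is an involution of $\Gras(W)$ if and only if $\bB$
is an injective cogenerator as a right $\bB$-module.
\item The direct summands of $W$ are stable under $\Gamma$ if and only if $\bB$
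is von Neumann regular, and then $\perp$ is an involution of this geometry.
\end{enumerate}
\end{corollary}

\begin{proof}
Given Corollary~\ref{ordertwo}, what remains is standard ring theory. The maps
$\beta(v,\cdot)$ are all the linear maps $W\to\bB$. So $x$ is closed if and
only if $W/x$ embeds in a product of copies of $\bB$.

(1) If $\bB$ is a cogenerator, every $x$ is closed. Conversely, let every $x$
be closed. Then $\perp$ is a lattice antiautomorphism, so all pairs are exact.
Let $f:I\to\bB$ be linear, where $I$ is a right ideal. The submodules
$x=\{(t,f(t),0,\dots)\mid t\in I\}$ and $y=0\oplus\bB\oplus0$ meet in $0$.
Hence the second coordinate function is a sum $\lambda+\mu$ of linear maps with
$\lambda(x)=0=\mu(y)$. Then $f(t)=\mu(t,0,\dots,0)$, so $\bB$ is injective by
Baer's criterion. Each simple module is a quotient of $W$ and hence embeds in
$\bB$. So $\bB$ is a cogenerator.

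(2) Summands are closed and their orthocomplements are summands. Over a regular
ring, kernels and images of maps between finitely generated projective modules
are summands, and $\Gamma$ is the image of such a kernel. Conversely, the sum
of the summands generated by $(1,0,0,\dots)$ and $(1,r,0,\dots)$ is a summand
only if $r\bB$ is a summand of $\bB$.
\end{proof}

Part (1) covers all quasi-Frobenius rings, such as $\Z/m\Z$, the dual numbers
over a field, and the group algebra of a finite group over a field.

\subsection{Hermitian spaces and von Neumann algebras}

\begin{lemma}\label{obstruction}
Let $x,y,a$ be closed, with $0\ne x\subset\cl(y\vee a)$ and
$x\wedge(y\vee a)=0$. Then \eqref{inv} fails at $(x,a,y,0,y)$, for $\Gamma$ and
for $\overline\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{diag}, $\Gamma(x,a,y,0,y)=0$, whereas
$\Gamma(y^\perp,a^\perp,y^\perp,W,x^\perp)=(y\vee a)^\perp\vee x^\perp=x^\perp$
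is closed and different from $W$.
\end{proof}

Keller \cite{Ke80} proved that the lattice of closed subspaces of a
non-degenerate Hermitian space over a field of characteristic $\ne2$ is modular
only in finite dimension. Every such space of infinite dimension thus has
closed subspaces $y,a$ whose sum is not closed. Lemma~\ref{obstruction} applies
to a line $x$ in $\cl(y\vee a)$ outside $y\vee a$, so $\perp$ is never an
involution of the geometry of all closed subspaces. Smaller lattices can do
better.

\begin{theorem}\label{vN}
Let $\cM$ be a von Neumann algebra on a complex Hilbert space $W$, and let
$\beta(v,w)=\langle v,Jw\rangle$ with $J=\pm J^*\in\cM$ unitary. The set
$\cX_{\cM}$ of images of projections in $\cM$ is stable under
$\overline\Gamma$ and $\perp$. Orthocomplementation is an involution of
$(\cX_{\cM},\overline\Gamma)$ if and only if $\cM$ is finite. In that case the
Lagrangians in $\cX_{\cM}$ form a semitorsor for every pair $(a,a^\perp)$,
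$a\in\cX_{\cM}$.
\end{theorem}

\begin{proof}
Here $\cl$ is the topological closure. Let $\cS=\{\im T\mid T\in\cM\}$. It is
stable under $\perp$, and its closed elements form $\cX_{\cM}$. For arguments
in $\cS$, formula \eqref{Gamma} describes $\Gamma$ as the image, under a row
over $\cM$, of the kernel of a $2\times5$ matrix over $\cM$. This kernel is the
image of a projection in $M_5(\cM)$. So $\Gamma$ is the image of a row $(T_i)$
over $\cM$, which is the image of $(\sum T_iT_i^*)^{1/2}$. Thus $\cS$ is stable
under $\Gamma$.

Let $\cM$ be finite, with centre-valued trace $\tr$. We check the hypothesis of
Theorem~\ref{criterion} by the argument of Murray and von Neumann \cite{MvN36}.
For $S,T\in\cM$, let $p_n$ and $q_n$ be the spectral projections of $SS^*$ and
$TT^*$ for $[1/n,\infty)$. Their images lie in $\im S$ and $\im T$, and they
increase to the range projections $p$ and $q$. The identity
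$\tr(p\wedge q)+\tr(p\sqcup q)=\tr p+\tr q$, valid for any two projections,
gives
\[
\tr(p\wedge q-p_n\wedge q_n)\le\tr(p-p_n)+\tr(q-q_n).
\]
Since $\tr$ is normal and faithful, $p_n\wedge q_n$ increases to $p\wedge q$.
So $\im S\wedge\im T$ is dense in the image of $p\wedge q$, as required.

If $\cM$ is not finite, it contains a sequence of non-zero, orthogonal,
equivalent projections. Hence $W$ has a closed subspace
$(\ell^2\oplus\ell^2)\otimes H_0$, $H_0\ne0$, such that $\cM$ contains all
operators $T\otimes1$, extended by zero. Let $D=\mathrm{diag}(1/n)$ and
$d=(1/n)_n\in\ell^2$. Tensor the subspaces $\C d\oplus0$, $\{(Dv,v)\}$ and
$0\oplus\ell^2$ with $H_0$, and call the results $x$, $y$ and $a$. As
$D\otimes1$ has dense image meeting $d\otimes H_0$ in $0$,
Lemma~\ref{obstruction} applies.
\end{proof}

\section{Semitorsors in the Hilbert Lagrangian}

\subsection{The setting}\label{setting}
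Let $W$ be a Hilbert space over $\F=\R$, $\C$ or $\bH$. The involution of $\F$
is the usual conjugation or, for $\C$, possibly the identity. We assume that
$\beta$ is bounded and \emph{regular}: the map $w\mapsto\beta(\cdot,w)$ is a
bijection onto the space of bounded semilinear functionals. This includes the
forms of \cite[Section 4.3]{BK2}. Again $\cl$ is the topological closure. We
use two consequences of the open mapping theorem. A pair of closed subspaces
with closed sum is exact, and a sum of two closed subspaces is closed if it has
finite codimension.

Let $\cY$ be the set of Lagrangians. Fix a closed subspace $a$ and put
\[
b=a^\perp,\qquad (xyz)=\Gamma(x,a,y,b,z),\qquad
\cG=\{g\in\cY\mid g\top a\}.
\]
\emph{Throughout this chapter we assume $\cG\ne\emptyset$ and fix $o\in\cG$.}
By exactness, every $g\in\cG$ is also complementary to $b$. By \eqref{diag},
$(xoo)=x=(oox)$ for every subspace $x$. Define $\theta:a\to b$ by
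$v-\theta v\in o$. This is a bounded bijection, and
$\beta(\theta v,\theta w)=-\beta(v,w)$ because $o$ is isotropic and $a\perp b$.

Three kinds of products are computed by operators. First, for $g\in\cG$ let
$L_g$ be the identity on $b$ and, on $o$, the projection onto $g$ along $a$. As
$(L_g-1)W\subset a=b^\perp$, it is an isometry of $\beta$. For $(goz)$, the
conditions in \eqref{Gamma} say that $\xi=-L_g\eta$ and
$(L_g-1)\eta=-(L_g-1)\zeta$, and each $\zeta\in z$ occurs. Thus
\begin{equation}\label{actions}
(goz)=L_gz,\qquad (xog)=R_gx,
\end{equation}
where the second formula is symmetric, $R_g$ being defined like $L_g$ with $a$
and $b$ exchanged. Finally, let $M$ be the identity on $o$ and $-\theta$ on
$a$. It is the sum of the projections onto $o$ along $a$ and along $b$, minus
$1$, so \eqref{Gamma} gives $(oyo)=My$. Since $M$ is bijective and changes the
sign of $\beta$,
\begin{equation}\label{inverse}
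(oyo)\in\cY\qquad\text{for all }y\in\cY.
\end{equation}

\subsection{Fredholm Lagrangians}
Let $\cY_a$ be the set of $x\in\cY$ such that $x\vee a$ and $x\vee b$ have
finite codimension in $W$. It contains $\cG$.

\begin{theorem}\label{fredholm}
The set $\cY_a$ is a semitorsor under $(xyz)$.
\end{theorem}

\begin{proof}
Let $x,y,z\in\cY_a$. The spaces $z\wedge a=(z\vee b)^\perp$ and
$y\wedge b=(y\vee a)^\perp$ are finite dimensional, and hence so is
$b\wedge(y\vee(z\wedge a))$. The space $x\vee a$ is closed of finite
codimension, so $y\wedge(x\vee a)$ is closed of finite codimension in $y$.
Therefore $b\vee(y\wedge(x\vee a))$ is closed of finite codimension in $W$.

Each of the five pairs of Proposition~\ref{exact} thus consists of closed
subspaces whose sum has finite codimension, and so is exact. Hence
$(xyz)^\perp=\Gamma(z,b,y,a,x)=(xyz)$. By \eqref{join}, $(xyz)\vee a$ contains
$a$ and a subspace of finite codimension in $z$, so it has finite codimension.
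By symmetry the same holds for $(xyz)\vee b$.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item $a$ is essentially definite;
\item $\cY_a=\cY$;
\item $\cY$ is stable under $(xyz)$, and hence is a semitorsor;
\item there is an associative law $*$ on $\cY$ with $x*z\supset(xoz)$ for all
$x,z\in\cY$.
\end{enumerate}
If they fail, there are $x,y\in\cY$ such that $(xyy)$ is a closed hyperplane
of $y$.
\end{theorem}

For $W=H\oplus H$ with $\dim H=\infty$ and either form of
\cite[Section 4.3]{BK2}, the Lagrangian $a=0\oplus H$ is not essentially
definite. So the conjecture of \cite{BK2} fails even at five Lagrangian
arguments for which both sides of \eqref{inv} are closed.

The proof needs two lemmas. Let $\gamma$ be the restriction of $\beta$ to $a$.
The \emph{range} of a bounded sesquilinear form $s$ on $a$ is the set of
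functionals $s(\cdot,w)$, $w\in a$. Give $\ell^2\oplus\ell^2$ the form
\[
h((p,q),(p',q'))=\sum_n(\bar p_nq'_n+\eps\bar q_np'_n).
\]
An \emph{infinite hyperbolic subspace} of $a$ is the image $E$ of a bounded
linear map $\ell^2\oplus\ell^2\to a$ carrying $h$ to $\gamma$. Since $h$ is
regular, such a map is bounded below, and $W=E\oplus E^\perp$.

\begin{lemma}\label{three}
If $a$ is not essentially definite, then at least one of the following holds:
\begin{enumerate}
\item[(a)] the range of $\gamma$ is not closed;
\item[(b)] the radical of $\gamma$ is infinite dimensional;
\item[(c)] $a$ contains an infinite hyperbolic subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) and (b) fail. Then $\gamma$ is regular on a closed complement
$a_1$ of its radical. This complement has finite codimension in $a$, and it is
infinite dimensional since $a$ is not essentially definite. We first find an
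infinite dimensional isotropic subspace of $a_1$.

Suppose that $\gamma$ is real symmetric, complex Hermitian or skew-Hermitian,
or quaternionic Hermitian. Then $\gamma$ or $i\gamma$ is given on $a_1$ by an
invertible self-adjoint operator. Its positive and negative spectral subspaces
are uniformly definite, so neither has finite codimension. Choose orthogonal
sequences $v_n^\pm$ in them on which the form has the values $\pm1$. The
vectors $v_n^++v_n^-$ span an isotropic subspace.

In the remaining cases $\gamma$ is alternating, complex symmetric or
quaternionic skew-Hermitian. Then every plane contains a non-zero isotropic
vector. For alternating forms this is clear. In the other two cases it holds
because any two non-zero values $\gamma(v,v)$ are related by
$c\mapsto\bar rcr$. So we can choose inductively non-zero isotropic vectors,
each orthogonal to its predecessors for $\gamma$ and for the inner product.

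In all cases we get a norm-preserving linear map $U:\ell^2\to a_1$ with
isotropic image. By regularity there is a bounded $T:\ell^2\to a_1$ with
$\gamma(Up,Tq)=\sum\bar p_nq_n$. Define a bounded operator $N$ on $\ell^2$ by
$\gamma(Tq,Tq')=\sum\bar q_n(Nq')_n$. Then
\[
\gamma(Tq,UNq')=\eps\gamma(Tq,Tq')=\gamma(UNq,Tq').
\]
So $T'=T-\frac\eps2UN$ has isotropic image, and $(p,q)\mapsto Up+T'q$ carries
$h$ to $\gamma$.
\end{proof}

\begin{lemma}\label{bad}
If $a$ is not essentially definite, there is $y\in\cY$ such that
$y\wedge a=y\wedge b$ and $y\vee a$ is not closed.
\end{lemma}

\begin{proof}
Since $W=a\oplus o$ and $o=o^\perp$, the form $\beta$ identifies $o$ with the
space of bounded semilinear functionals on $a$. So every bounded sesquilinear
form $s$ on $a$ can be written $s(v,w)=\beta(v,Sw)$ with $S:a\to o$ bounded.
Assume that
\begin{equation}\label{s}
s(v,w)+\eps\overline{s(w,v)}=-\gamma(v,w).
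\end{equation}
Then $y=\{v+Sv\mid v\in a\}$ is isotropic and complementary to $o$, and hence
Lagrangian. We have $y\vee a=a\oplus\im S$, and
$y\wedge a=\ker S=\{v\mid s(\cdot,v)=0\}$. By \eqref{s}, $v+Sv\in b$ if and
only if $s(v,\cdot)=0$. It therefore suffices to find a solution of \eqref{s}
whose range is not closed and whose left and right radicals agree.

In case (a) of Lemma~\ref{three}, take $s=-\gamma/2$. In cases (b) and (c)
there is a $\gamma$-orthogonal decomposition $a=E\oplus a_2$ into closed
subspaces, with $E\cong\ell^2\oplus\ell^2$ and $\gamma|_E=\kappa h$, where
$\kappa=0$ or $1$ respectively. Let $s$ be the direct sum of $-\gamma/2$ on
$a_2$ and the form
\[
\sum_n\Bigl(\tfrac1n\,\bar p_nq'_n-\eps(\kappa+\tfrac1n)\,\bar q_np'_n\Bigr)
\]
on $E$. The latter satisfies \eqref{s}, both its radicals vanish, and its range
is not closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
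(1)$\Rightarrow$(2). Let $|\beta(v,v)|\ge c\|v\|^2$ on a closed subspace $a_0$
of finite codimension in $a$, and let $x\in\cY$. For a unit vector $v\in a_0$
and $\xi\in x$, put $\delta=\|v-\xi\|$. Then
\[
c\le|\beta(v,v)-\beta(\xi,\xi)|\le\|\beta\|\,\delta(2+\delta).
\]
So the map $a_0\to W/x$ is bounded below. Hence $x\vee a$ is closed and
$x\wedge a$ is finite dimensional. By means of $\theta$, the space $b$ is
essentially definite too, so the same holds for $b$. As
$(x\vee a)^\perp=x\wedge b$ and $(x\vee b)^\perp=x\wedge a$, we get
$x\in\cY_a$.

(2)$\Rightarrow$(3) is Theorem~\ref{fredholm}, and (3)$\Rightarrow$(4) follows
from \eqref{para} with $x*z=(xoz)$.

Now suppose that (1) fails. Take $y$ as in Lemma~\ref{bad} and put
$e=y\wedge a=y\wedge b$. Then $e^\perp$ is the closure of $y\vee a$, and it
contains $a$ and $b$. Since $W=a\oplus o$, there is a vector
\[
m\in o\wedge e^\perp,\qquad m\notin y\vee a .
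\]
Put $t=y\wedge m^\perp$ and $x=t\vee m\F$. Then $t$ is a closed hyperplane of
$y$ containing $e$, and $t^\perp=y\vee m\F$. As $m$ is isotropic,
$x^\perp=t^\perp\wedge m^\perp=x$. Thus $x\in\cY$ and $x\ne y$. By
\eqref{diag},
\[
(xyy)=(x\wedge(y\vee a))\vee e=t,
\]
which proves the last assertion.

It remains to rule out a law $*$ as in (4). Put
\[
u=(oyo),\qquad \iota=e\vee(o\wedge e^\perp).
\]
By \eqref{inverse}, $u\in\cY$. Since $e\subset a$, the sum $o\vee e$ is closed,
so $\iota^\perp=e^\perp\wedge(o\vee e)=\iota$ and $\iota\in\cY$. Let $w$ be $x$
or $y$. We compute three products, using that a Lagrangian containing a dense
subspace of another Lagrangian is equal to it.

\emph{First, $w*u=\iota$.} By \eqref{para} and \eqref{diag},
\[
(wou)=((woo)yo)=(wyo)\supset(tto)=e\vee(o\wedge(t\vee b)).
\]
Because $m\notin y\vee a$, we have
$(t\vee b)^\perp=(y\vee m\F)\wedge a=e$. So $t\vee b$ is dense in $e^\perp$.
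Projecting onto $o$ along $b$, we see that $o\wedge(t\vee b)$ is dense in
$o\wedge e^\perp$. Hence $(tto)$ is dense in $\iota$.

\emph{Second, $u*y=\iota$.} Indeed,
\[
(uoy)=(oy(ooy))=(oyy)=(o\wedge(y\vee a))\vee e,
\]
and projecting onto $o$ along $a$ shows that this is dense in $\iota$.

\emph{Third, $w*\iota=w$.} Let $\xi\in w$. Since $e\subset w$, we have
$\xi\in e^\perp$. The component $\zeta$ of $\xi$ in $o$ along $a$ therefore
lies in $o\wedge e^\perp\subset\iota$. Taking $\eta=-\zeta$ in \eqref{Gamma},
we get $\xi\in(wo\iota)$.

Associativity now gives
\[
x=x*(u*y)=(x*u)*y=(y*u)*y=y*(u*y)=y,
\]
a contradiction.
\end{proof}

\subsection{Laws extending the group actions}
One might look for a law on $\cY$ that is unrelated to $\Gamma$ when both
factors lie outside $\cG$. The next result excludes this as well.

\begin{theorem}\label{swindle}
If $a$ contains an infinite hyperbolic subspace, there is no associative law
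$*$ on $\cY$ such that $x*z=(xoz)$ whenever $x$ or $z$ belongs to $\cG$.
\end{theorem}

\begin{proof}
Let $E\subset a$ be infinite hyperbolic, and let $W_0=(E\oplus\theta E)^\perp$.
Then $W=E\oplus\theta E\oplus W_0$ is an orthogonal decomposition. The space
$o_E=(1-\theta)E$ is Lagrangian in $E\oplus\theta E$, so $o=o_E\oplus o_0$ with
$o_0$ Lagrangian in $W_0$. For a bounded bijective isometry $\phi$ of $E$, put
$g(\phi)=(\phi-\theta)E\oplus o_0$. This is the image of $o$ under the isometry
$\phi\oplus1\oplus1$, which preserves $a$, so $g(\phi)\in\cG$. The definitions
in Section~\ref{setting} give
\begin{equation}\label{LR}
L_{g(\phi)}=\phi\oplus1\oplus1,\qquad
R_{g(\phi)}=1\oplus\theta\phi^{-1}\theta^{-1}\oplus1 .
\end{equation}

We cut $E$ into finite dimensional blocks. For a space $F$ with a form, let
$F^-$ be the same space with the opposite form. If $\beta$ is alternating, let
$F$ be a hyperbolic plane, so that $F\cong F^-$. Otherwise choose $c\ne0$ with
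$c=\eps\bar c$. The vectors $(1,\pm c)$ then split a hyperbolic plane as
$F\oplus F^-$, where $F$ is an anisotropic line. In either case $E$ is an
orthogonal $\ell^2$-sum of countably many blocks $F_i$, $i\in I$, each
identified with $F$ or with $F^-$, and both signs occur infinitely often. The
blocks $\theta F_i$ of $\theta E$ receive the opposite signs. Let $\Lambda$ be
the isometry group of $F$. It contains $-1$, and it leaves no Lagrangian of $F$
invariant: either $F$ has no Lagrangian, or $\Lambda=\mathrm{SL}_2(\F)$.

For $J\subset I$ and $\lambda\in\Lambda$, let $\rho_J(\lambda)$ act by
$\lambda$ on $F_i$ for $i\in J$, and trivially on the other blocks. For
$J,K\subset I$ put
\[
\sigma_{J,K}(\lambda)=\rho_J(\lambda)\oplus
\theta\rho_K(\lambda)\theta^{-1}\oplus1 .
\]
Suppose that both signs occur infinitely often among the blocks of
$E\oplus\theta E$ moved by $\sigma_{J,K}$, and also among the others. Within
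each of these two classes we can then match the blocks in pairs of opposite
sign. The diagonals of the pairs, together with $o_0$, span a dense subspace of
a $\sigma_{J,K}$-invariant Lagrangian.

Choose $J$ so that both signs occur infinitely often in $J$ and in
$I\setminus J$, and let $K=\{i\}$ be a single index. We obtain a
$\sigma_{\emptyset,J}$-invariant Lagrangian $x$ and a $\sigma_{J,K}$-invariant
Lagrangian $z$. Write $g_\lambda=g(\rho_J(\lambda))$ and
$k_\lambda=g(\rho_K(\lambda))$. If $*$ exists, then \eqref{actions} and
\eqref{LR} give $x*g_\lambda=x$ and $g_\lambda*z=z*k_\lambda$. Hence
\[
(x*z)*k_\lambda=x*(g_\lambda*z)=(x*g_\lambda)*z=x*z .
\]
So the Lagrangian $w=x*z$ is invariant under $\sigma_{\emptyset,K}$, which
moves only the block $F'=\theta F_i$. Taking $\lambda=-1$, we find
$w=(w\wedge F')\oplus(w\wedge F'^\perp)$. Thus $w\wedge F'$ is a
$\Lambda$-invariant Lagrangian of $F'$, which is impossible.
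\end{proof}

\begin{corollary}\label{groups}
Assume that $\gamma$ is regular, so that $(\cG,o)$ is the isometry group of
$(a,\gamma)$. Then $\cY$ carries a semigroup law extending the left and right
actions of this group if and only if $a$ is essentially definite.
\end{corollary}

\begin{proof}
Cases (a) and (b) of Lemma~\ref{three} cannot occur. Apply Theorems~\ref{main}
and \ref{swindle}.
\end{proof}

This proves the table in the Introduction.

\section{A completion over every involutive ring}

Let $(\bA,*)$ be a unital ring with involution, and let $\cX(\bA)$ be the set
of right ideals $e\bA$ with $e^2=e$. Orthocomplementation for the form $u^*v$
sends $e\bA$ to $(1-e^*)\bA$. By \cite[Section 2.3]{BK2}, the adjoinable
Grassmannian of any form is of this type, $\bA$ being the ring of adjoinable
operators. In general $\cX(\bA)$ is not stable under $\Gamma$.

\begin{definition}
Let $P$ be a $1\times k$ matrix and $Q$ an $l\times k$ matrix over $\bA$. For a
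left $\bA$-module $M$, put
\[
x_{P,Q}(M)=\{Pw\mid w\in M^k,\ Qw=0\}\subset M .
\]
Let $\widehat\cX(\bA)$ be the set of functors $x_{P,Q}$. They are the subgroup
functors defined by \emph{positive primitive formulas} \cite{Pr88}. We define
$\Gamma$ module by module, and we write $x\top a$ if $M=x(M)\oplus a(M)$ for
all $M$.
\end{definition}

Since \eqref{Gamma} only adds linear equations and existential quantifiers,
$\widehat\cX(\bA)$ is stable under $\Gamma$, and \eqref{para} holds in it. We
identify $e\bA\in\cX(\bA)$ with the functor $M\mapsto eM$, whose value at $\bA$
is $e\bA$.

\begin{theorem}\label{hull}
There is an involution $\tau$ of $(\widehat\cX(\bA),\Gamma)$ extending
orthocomplementation on $\cX(\bA)$, with the following properties.
\begin{enumerate}
\item The transversal pairs of $\widehat\cX(\bA)$ are those of $\cX(\bA)$. For
each $a\in\cX(\bA)$, the fixed point set $\widehat\cY$ of $\tau$ is a
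semitorsor under $\Gamma(\cdot,a,\cdot,\tau a,\cdot)$, and its elements
transversal to $a$ form the torsor $\cG(\tau;a)$ of $\cX(\bA)$.
\item $(\widehat\cX(\bA),\Gamma,\tau)$ is functorial for unital
$*$-homomorphisms.
\item $\widehat\cX(\bA)=\cX(\bA)$ if and only if $\bA$ is von Neumann regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P^*$ and $Q^*$ denote the conjugate transposes. For $x=x_{P,Q}$ put
\[
x^\tau(M)=\{v\in M\mid P^*v\in Q^*M^l\}.
\]
This is the functor $x_{P',Q'}$ with $P'=(1,0)$ and $Q'=(P^*,-Q^*)$. Repeating
the construction with $(P',Q')$ gives the condition that $(v,0)=(Pw,-Qw)$ for
some $w$, which defines $x$ again.

We show that $x^\tau$ depends only on the functor $x$. Make
$M^+=\Hom_\Z(M,\Q/\Z)$ a left module by $(rf)(v)=f(r^*v)$, and pair it with
$M$. An element $f$ annihilates $x(M)$ if and only if the character $P^*f$ of
$M^k$ vanishes on $\ker Q$. As $\Q/\Z$ is injective, this means that
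$P^*f\in Q^*(M^+)^l$. Applying this to $x$ and to $x^\tau$, we get
\begin{equation}\label{dual}
x^\tau(M^+)=x(M)^\perp,\qquad x(M^+)=x^\tau(M)^\perp .
\end{equation}
A subgroup of $M$ is determined by its annihilator in $M^+$. So the second
formula shows that $\tau x:=x^\tau$ is well defined, and we have seen that
$\tau^2=1$. It also shows that the values of $x$ on the modules $M^+$ determine
$\tau x$, and hence $x$.

Every pair of subgroups of $M$ is exact, again because $\Q/\Z$ is injective. By
Proposition~\ref{exact} and \eqref{dual}, the two sides of \eqref{inv} agree on
every $M^+$, so they are equal. Similarly $(eM)^\perp=(1-e^*)M^+$ shows that
$\tau$ extends orthocomplementation.

(1) Let $x\top a$. The projections $\pi_M$ onto $x(M)$ along $a(M)$ commute
with all module maps. Applying this to the map $\bA\to M$, $r\mapsto rv$, we
get $\pi_M(v)=ev$ with $e=\pi_\bA(1)$. Hence $e^2=e$, $x=e\bA$ and
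$a=(1-e)\bA$. Conversely, such a pair is transversal. Evaluation at $M=\bA$
preserves $\Gamma$, so the torsor laws are those of $\cX(\bA)$. The semitorsor
statement follows from \eqref{inv}.

(2) A $*$-homomorphism $\bA\to\bA'$ sends $x$ to the functor
$M'\mapsto x(M')$, where $M'$ is viewed as an $\bA$-module. This preserves
$\Gamma$. It amounts to applying the homomorphism to the entries of $P$ and
$Q$, so it commutes with $\tau$.

(3) Over a regular ring every matrix $T$ has a matrix $T^-$ with $TT^-T=T$.
Then $x_{P,Q}(M)=TM^k$ with $T=P(1-Q^-Q)$, and $TM^k=eM$ with $e=TT^-$.
Conversely, if $M\mapsto rM$ lies in $\cX(\bA)$, then $r\bA$ is generated by an
idempotent.
\end{proof}

In the setting of Chapter~3, take for $\bA$ the ring of bounded operators on
$W$, with the $\beta$-adjoint as involution. Then $\cX(\bA)$ is the Grassmannian
of closed subspaces. So the Hilbert Lagrangian $\cY$ embeds in a single set
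$\widehat\cY$ that completes all the homotopes at once. By Theorem~\ref{main},
$\cY$ is a subsemitorsor of it only for essentially definite $a$: evaluation at
$M=W$ recovers the product $(xyz)$ of closed subspaces.

\section{Towards a theory of degenerate completions}

Theorem~\ref{main} decides, for every homotope, whether the Hilbert Lagrangian
carries an associative law containing the natural product.
Corollary~\ref{groups} decides the same question for laws that merely extend
the group actions, but only for regular $\gamma$. Some such restriction is
needed. If $a\in\cY$, then $a$ is fixed by both actions, and we get a semigroup
by setting $x*z=(xoz)$ when a factor lies in $\cG$ and $x*z=a$ otherwise. We do
not know exactly which degenerate $a$ admit artificial laws of this kind. Like
\cite{BK2}, we have also left aside the globally defined dilation maps and the
continuity of the product.

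\end{document}
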